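\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Rplus{{\mathbb{R}_+}}

\title{Radial Transmission Eigenvalues and Finite Speed of Propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Finch and Hickmann proved that, in odd dimensions $d\ge3$, two
  distinct radial non-trapping sound speeds have a countable interior
  transmission spectrum, and that the ranges of their thermoacoustic
  maps meet only in zero. We give a short proof based on an
  eigenfunction expansion and one energy estimate on a triangle. It
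  uses no inverse spectral theorem, no high frequency asymptotics and
  no local energy decay. It applies in every dimension $d\ge2$, whether
  or not the speeds are trapping.
\end{abstract}

\section{Introduction}

This paper gives a short proof that a radial sound speed is determined
by thermoacoustic data, and of the theorem on transmission eigenvalues
behind that fact. In thermoacoustic tomography (TAT) the pressure in a
medium with sound speed $c$ solves
\begin{equation}\label{wave}
\begin{aligned}
  \partial_t^2u-c^2(x)\Delta u&=0 &&\text{in }\R^d\times\Rplus,\\
  u(x,0)=f(x),\quad \partial_tu(x,0)&=0 &&\text{in }\R^d,
\end{aligned}
\end{equation}
and is recorded on a surface enclosing the source $f$. One asks whether
the record determines $c$ when $f$ is unknown.

Finch and Hickmann \cite{FH} answered this for radial non-trapping
speeds in odd dimensions $d\ge3$. Their main theorem says that two such
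speeds with an uncountable transmission spectrum are equal, and from it
they deduce that distinct speeds cannot produce the same non-zero data
(Theorems 4.7 and 4.10 of the arXiv version). Uniqueness under other
structural assumptions has since been obtained in
\cite{LU,KM,KU,KL,Mor}, and in one dimension in \cite{Fei}. Of these,
\cite{KL} treats piecewise constant speeds without assuming decay in
time. We know of no later proof of the radial theorem.

The argument in \cite{FH} transforms the separated equations to
perturbed Bessel equations. It then shows that the two travel times to
the center agree, by asymptotics carried out in \cite{Hic}, applies
Carlson's two-spectra theorem \cite{Car}, and recovers the speed from
the Bessel potential. The passage to TAT rests on Vainberg's local
energy decay theorem. One could replace Carlson's theorem by Krein's
uniqueness theorem for strings \cite{DM}, or by a Borg--Marchenko
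theorem, but the difficulty would again lie in the result quoted. The
shortest proof we know of such a result is that of Bennewitz
\cite{Ben}; see \cite{KST} for singular endpoints. That route needs
high frequency asymptotics of solutions and the
Phragm\'en--Lindel\"of principle, as well as the passage to a potential
and back.

We compare the two media directly. An uncountable transmission spectrum
gives a unitary map between them which fixes the constant function $1$
and preserves the boundary values of waves. By finite speed of
propagation, it preserves the property of vanishing within travel time
$T$ of the boundary. The squared distance from $1$ to the functions
with this property is the mass of the boundary layer of depth $T$.
These masses are therefore the same in both media, and they determine
the speed.

Measuring a layer by means of the constant function is an idea we take
from Sondhi and Gopinath \cite{SG} and from Belishev's boundary control
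method \cite{Bel,Oks,KLO}. That boundary spectral data determine the
subspaces of functions supported in such layers is likewise a principle
of that method \cite{BK}. Those works reconstruct the medium, and to do
so they steer waves by boundary sources, using integral equations or
controllability and the Blagoveshchenskii identity. For uniqueness
alone we can omit all of this. In the application to TAT, we replace
energy decay by the observation that the Cauchy data of a non-zero
outgoing spherical wave are never real.

\section{Background and Notation}

Let $d\ge2$ and let $B$ be the open unit ball of $\R^d$.

\begin{definition}
  A \emph{radial acoustic profile} is a positive function
  $c\in C^\infty(\R^d)$, depending only on $r=|x|$, with
  $\operatorname{supp}(1-c)\subset B$. We write $n=c^{-2}$. Its
  \emph{thermoacoustic map} sends $f\in C_0^\infty(B)$, not necessarily
  radial, to $\mathcal L_cf=u|_{\partial B\times\Rplus}$, where $u$
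  solves \eqref{wave}.
\end{definition}

When two profiles $c_1,c_2$ are in play, the objects attached to
$c_\ell$ carry the subscript $\ell$.

\begin{definition}
  A number $k\ge0$ is a \emph{transmission eigenvalue} of $c_1,c_2$ if
  the \emph{interior transmission problem} (ITP)
  \begin{equation}\label{itp}
  \begin{aligned}
    \Delta v_\ell+k^2n_\ell v_\ell&=0 &&\text{in }B,\quad \ell=1,2,\\
    v_1=v_2,\quad \partial_\nu v_1&=\partial_\nu v_2 &&\text{on }\partial B
  \end{aligned}
  \end{equation}
  has a non-zero solution $(v_1,v_2)\in H^2(B)\times H^2(B)$. These
  numbers form the \emph{transmission spectrum}.
\end{definition}

We separate variables in the usual way. For a real spherical harmonic
$Y$ of degree $j$, put
\[
  N=d+2j,\qquad \Delta_N=r^{1-N}\partial_r\,r^{N-1}\partial_r,\qquad
  w_Y(r)=r^{-j}\int_{\partial B}w(r\theta)Y(\theta)\,d\theta .
\]
Then $\Delta(g(r)r^jY)=(\Delta_Ng)r^jY$ and $(\Delta w)_Y=\Delta_Nw_Y$,
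and $w$ vanishes if every $w_Y$ does. If $w$ is smooth near the origin
then $w_Y$ is smooth up to $r=0$, because $Y$ is orthogonal to the
polynomials of degree less than $j$. The next lemma is the standard
Picard iteration, which is written out in the appendix. Primes on
$\varphi$ denote $\partial_r$.

\begin{lemma}\label{regular}
  For $\lambda\in\mathbb C$, the solutions of $\Delta_Nw+\lambda nw=0$
  in $C^2[0,1)$ are the multiples of one solution
  $\varphi(\cdot,\lambda)\in C^2[0,1]$, with $\varphi(0,\lambda)=1$ and
  $\varphi'(0,\lambda)=0$. The map $\lambda\mapsto\varphi(\cdot,\lambda)$
  is entire with values in $C^1[0,1]$, and is real for real $\lambda$.
  The numbers $\varphi(1,\lambda)$ and $\varphi'(1,\lambda)$ are never
  both zero.
\end{lemma}

Write $[v,w]=v(1)w'(1)-v'(1)w(1)$. For $w\in C^2[0,1]$, Green's formula
reads
\begin{equation}\label{green}
  \int_0^1(\Delta_Nw+\lambda nw)\,\varphi(r,\lambda)\,r^{N-1}dr
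  =[\varphi(\cdot,\lambda),w].
\end{equation}

We also use the textbook theory of the Neumann problem
\cite[Chapter 5]{Tay}. Since $c$ is a smooth even function of $r$, it
defines a smooth radial function on the unit ball of $\R^N$. There the
operator $A=-c^2\Delta$, with the Neumann condition, is non-negative and
self-adjoint in $L^2(n\,dx)$. It has compact resolvent, and the domain
of $A^p$ embeds continuously in $H^{2p}$ for each $p$. As $A$ commutes
with rotations, it restricts to the real radial functions, that is, to
\[
  \mathcal H=L^2\big((0,1),\,n\,r^{N-1}dr\big),
\]
where it acts as $-c^2\Delta_N$. By Lemma \ref{regular}, its eigenvalues
on $\mathcal H$ are the zeros $0=\lambda_0<\lambda_1<\cdots$ of
$\varphi'(1,\cdot)$, and the functions
\[
  \psi_m=\varphi(\cdot,\lambda_m)/\varphi(1,\lambda_m)
\]
form an orthogonal basis of $\mathcal H$. Note that $\psi_m(1)=1$ and
$\psi_0\equiv1$.

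If $g=\sum g_m\psi_m$ lies in the domain of every power of $A$, then by
Sobolev embedding the series
\begin{equation}\label{series}
  w(r,t)=\sum_{m\ge0}g_m\psi_m(r)\cos\big(\sqrt{\lambda_m}\,t\big)
\end{equation}
converges uniformly on $[0,1]\times\R$ with all its derivatives. We call
$w$ the \emph{Neumann wave} of $g$. It satisfies
\[
  w_{tt}=c^2\Delta_Nw,\qquad w_r(1,t)=0,\qquad w(r,0)=g(r),\qquad
  w_t(r,0)=0.
\]

\section{From TAT to the Interior Transmission Problem}

Fix two radial acoustic profiles $c_1,c_2$. Both problems are governed
by the entire functions
\[
  W_N(\lambda)=[\varphi_1(\cdot,\lambda),\varphi_2(\cdot,\lambda)],
  \qquad N=d,\,d+2,\,d+4,\dots
\]
For the ITP this is the familiar determinant condition, also used in
\cite{FH}.

\begin{lemma}\label{det}
  A number $k\ge0$ is a transmission eigenvalue if and only if
  $W_N(k^2)=0$ for some $N$.
\end{lemma}

\begin{proof}
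  A non-zero solution of \eqref{itp} is smooth in $B$. So for some $Y$
  we have $(v_\ell)_Y=\beta_\ell\varphi_\ell(\cdot,k^2)$ with
  $(\beta_1,\beta_2)\ne(0,0)$. These two functions have the same value
  and derivative at $r=1$, whence $W_N(k^2)=0$. Conversely, if
  $W_N(k^2)=0$ then such $\beta_1,\beta_2$ exist, and
  $v_\ell=\beta_\ell\varphi_\ell(r,k^2)r^jY$ solves \eqref{itp}.
\end{proof}

\begin{theorem}\label{range}
  Suppose that some $k\ge0$ is not a transmission eigenvalue of the
  radial acoustic profiles $c_1,c_2$. If
  $\mathcal L_{c_1}f_1=\mathcal L_{c_2}f_2$, then $f_1=f_2=0$.
\end{theorem}

\begin{proof}
  We may take $f_1,f_2$ real. The operator $P_\ell=-c_\ell^2\Delta$ is
  non-negative and self-adjoint in $L^2(\R^d,n_\ell\,dx)$, and
  $P_\ell^p$ has domain $H^{2p}(\R^d)$. Hence
  $u_\ell=\cos(t\sqrt{P_\ell})f_\ell$ is bounded in each Sobolev space,
  uniformly in $t$. For $k$ in the open first quadrant, the function
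  \[
    \hat u_\ell(x)=\frac1{ik}\int_0^\infty u_\ell(x,t)e^{ikt}\,dt
  \]
  is therefore smooth and square integrable. Two integrations by parts
  give $\Delta\hat u_\ell+k^2n_\ell\hat u_\ell=n_\ell f_\ell$.

  Fix $Y$. On $r\ge1$ the function $(\hat u_\ell)_Y$ solves
  $\Delta_Nw+k^2w=0$ and lies in $L^2(r^{N-1}dr)$. So it equals
  $\alpha_\ell h$ there, where $\alpha_\ell$ depends on $k$ and
  \[
    h(r)=r^{1-N/2}H^{(1)}_{N/2-1}(kr)
  \]
  is the decaying Hankel solution \cite[\S10.2]{NIST}. By \eqref{green},
  the entire function
  \[
    F_\ell(\lambda)=\int_0^1(f_\ell)_Y(r)\,\varphi_\ell(r,\lambda)\,
    n_\ell\,r^{N-1}dr
  \]
  satisfies $F_\ell(k^2)=\alpha_\ell[\varphi_\ell,h]$. Put
  $v=F_2\varphi_1-F_1\varphi_2$, with everything evaluated at
  $\lambda=k^2$. Equality of the data gives
  $\alpha_1h(1)=\alpha_2h(1)$, so
  \[
    h(1)\,[v,h]=(\alpha_2-\alpha_1)\,h(1)\,[\varphi_1,h]\,[\varphi_2,h]=0 .
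  \]

  The left side is continuous up to the axis $k>0$, and so vanishes
  there too. For $k>0$ the real and imaginary parts of $h$ are
  independent solutions of $\Delta_Nw+k^2w=0$, given by the Bessel
  functions of the first and second kinds. Thus $h(1)\ne0$, and since
  $v$ is real, $[v,\operatorname{Re}h]=[v,\operatorname{Im}h]=0$. This
  forces $v(1)=v'(1)=0$. Taking the bracket of $v$ with $\varphi_1$ and
  with $\varphi_2$, we get
  \[
    F_1W_N=F_2W_N=0\quad\text{on }(0,\infty).
  \]
  By Lemma \ref{det}, $W_N\not\equiv0$, so $F_\ell\equiv0$. Then
  $(f_\ell)_Y$ is orthogonal to every $\psi_{\ell,m}$, and is zero. As
  $Y$ was arbitrary, $f_\ell=0$.
\end{proof}

\section{The Radially Symmetric Transmission Spectrum}

The estimate we need is finite speed of propagation in one space
dimension. We state it so that space and time can be exchanged, a
standard device in one-dimensional inverse problems \cite{SG,NO}.

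\begin{lemma}\label{triangle}
  Let $w$ be a real $C^2$ function on the triangle $s,t\ge0$,
  $s+t\le T$. Suppose that, for some constant $C$,
  \[
    |w_{tt}-w_{ss}|\le C(|w_t|+|w_s|),\qquad w_s(0,t)=0,\qquad w_t(s,0)=0 .
  \]
  Then $w$ vanishes on the side $t=0$ if and only if it vanishes on the
  side $s=0$.
\end{lemma}

\begin{proof}
  By symmetry we may assume $w(s,0)=0$. The energy
  $E(t)=\int_0^{T-t}(w_t^2+w_s^2)\,ds$ satisfies $E(0)=0$ and
  \[
    E'(t)=-(w_t-w_s)^2\big|_{s=T-t}+2\int_0^{T-t}w_t(w_{tt}-w_{ss})\,ds
    \le3CE(t).
  \]
  So $E\equiv0$, and $w$ vanishes on the whole triangle.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
  Let $c_1,c_2$ be radial acoustic profiles in dimension $d\ge2$. If
  their transmission spectrum is uncountable, then $c_1=c_2$.
\end{theorem}

\begin{proof}
  By Lemma \ref{det}, some $W_N$ has uncountably many zeros, and so
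  vanishes identically. Fix this $N$.

  \emph{Step 1: a unitary map.} Since $W_N\equiv0$, the meromorphic
  function $M(\lambda)=\varphi_\ell'(1,\lambda)/\varphi_\ell(1,\lambda)$
  is the same for $\ell=1,2$. Its zeros are the Neumann eigenvalues
  $\lambda_m$, which are therefore common to the two profiles. Formula
  \eqref{green} with $w=\psi_{\ell,m}$ gives
  \[
    (\lambda-\lambda_m)\int_0^1\psi_{\ell,m}(r)\,\varphi_\ell(r,\lambda)\,
    n_\ell\,r^{N-1}dr=-\varphi_\ell'(1,\lambda).
  \]
  Divide by $(\lambda-\lambda_m)\varphi_\ell(1,\lambda)$ and let
  $\lambda\to\lambda_m$. We find that
  $\lVert\psi_{\ell,m}\rVert^2=-\frac{dM}{d\lambda}(\lambda_m)$ is
  independent of $\ell$. Hence $U\psi_{1,m}=\psi_{2,m}$ defines a
  unitary map $U:\mathcal H_1\to\mathcal H_2$, with $UA_1=A_2U$ and
  $U1=1$.

  \emph{Step 2: $U$ preserves depth.} Let $s=\int_r^1d\rho/c_\ell(\rho)$
  be the travel time from the boundary, let $L_\ell$ be its value at
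  $r=0$, and let $r=r_\ell(s)$ be the inverse function. For
  $0\le s<L_\ell$ put
  \[
    a_\ell(s)=\frac{r_\ell(s)^{N-1}}{c_\ell(r_\ell(s))}>0 .
  \]
  In the variable $s$, the measure $n_\ell\,r^{N-1}dr$ becomes
  $a_\ell\,ds$, and the equation $w_{tt}=c_\ell^2\Delta_Nw$ becomes
  \[
    w_{tt}-w_{ss}=(a_\ell'/a_\ell)\,w_s .
  \]
  Fix $0<T<L=\min(L_1,L_2)$. Then $a_\ell'/a_\ell$ is bounded on
  $[0,T]$, so Lemma \ref{triangle} applies to the Neumann waves of both
  profiles. Let $V_\ell\subset\mathcal H_\ell$ be the closed subspace of
  functions which vanish for $s<T$, that is, for $r>r_\ell(T)$.

  Take a real $g=\sum g_m\psi_{1,m}$ in $C_0^\infty(0,r_1(T))$. It lies
  in the domain of every power of $A_1$, so $Ug$ lies in the domain of
  every power of $A_2$. By \eqref{series}, the Neumann waves of $g$ and
  $Ug$ have the same boundary value
  \[
    \sum_{m\ge0} g_m\cos\big(\sqrt{\lambda_m}\,t\big).
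  \]
  Lemma \ref{triangle}, applied to the first wave, shows that this value
  is zero for $0\le t\le T$. Applied to the second wave, it then shows
  that $Ug\in V_2$. Such $g$ are dense in $V_1$, so $UV_1\subset V_2$.
  Exchanging the profiles gives $UV_1=V_2$.

  \emph{Step 3: the masses of the layers.} Since $U$ is unitary, $U1=1$
  and $UV_1=V_2$,
  \[
    \int_0^Ta_1\,ds=\operatorname{dist}(1,V_1)^2
    =\operatorname{dist}(1,V_2)^2=\int_0^Ta_2\,ds .
  \]
  This holds for all $T<L$, so $a_1=a_2=:a$ on $[0,L)$. Because
  $r_\ell'=-c_\ell(r_\ell)$, both $r_1$ and $r_2$ solve
  \[
    r'=-r^{N-1}/a(s),\qquad r(0)=1 .
  \]
  Thus $r_1=r_2$ on $[0,L)$, and differentiation gives
  $c_1(r_1(s))=c_2(r_1(s))$. By the choice of $L$, this common radius
  takes every value in $(0,1]$. Hence $c_1=c_2$.
\end{proof}

\begin{remark}
  As in \cite[Theorem 4.7]{FH}, the conclusion for distinct profiles is
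  countability. Each $W_N$ has isolated zeros, but we make no claim
  about accumulation of zeros as $N\to\infty$.
\end{remark}

The consequences for TAT are immediate.

\begin{theorem}\label{tat}
  If $c_1\ne c_2$ are radial acoustic profiles in dimension $d\ge2$,
  then the ranges of $\mathcal L_{c_1}$ and $\mathcal L_{c_2}$ have only
  the zero function in common.
\end{theorem}

\begin{proof}
  By Theorem \ref{main} the transmission spectrum is countable, so
  Theorem \ref{range} applies.
\end{proof}

\begin{corollary}
  In any dimension $d\ge2$, non-zero thermoacoustic data on
  $\partial B\times\Rplus$ can arise from at most one radial acoustic
  profile.
\end{corollary}

\section{Conclusion}

Theorems \ref{main} and \ref{tat} contain the radial theorems of Finch
and Hickmann, and remove the assumptions that the dimension is odd and
the speeds are non-trapping. The comparison of the two media takes place
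in layers which stay away from the center. This is why no asymptotic
analysis of the singular equation is needed, and why the total travel
times need not be matched in advance. Radial symmetry is used
throughout. In particular, the range separation criterion of
\cite[Theorem 3.5]{FH} for non-radial speeds is neither used nor
reproved here.

\section{Appendix}

\subsection{Proof of Lemma \ref{regular}}

For continuous $w$ set
\[
  Kw(r)=\int_0^r\!\!\int_0^\rho(\sigma/\rho)^{N-1}n(\sigma)w(\sigma)\,
  d\sigma\,d\rho .
\]
Then $\Delta_NKw=nw$, and $(Kw)'(r)/r=\int_0^1(nw)(r\tau)\tau^{N-1}d\tau$
is continuous up to $r=0$. So $K$ maps $C[0,1]$ boundedly into
$C^2[0,1]$, and $(Kw)'(0)=0$. Integrating twice shows that
$w\in C^2[0,1)$ solves $\Delta_Nw+\lambda nw=0$ if and only if
$w=w(0)-\lambda Kw$. Since $\sigma\le\rho$ in the integral, induction
gives
\[
  |K^pw(r)|\le\frac{(r^2\max n)^p}{(2p)!}\,\max_{[0,r]}|w| .
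\]
The solutions are therefore exactly the functions $w(0)\varphi$, where
$\varphi=\sum_{p\ge0}(-\lambda)^pK^p1$. This power series has real
coefficients. It converges for all $\lambda$ in $C[0,1]$, and hence,
after one more application of $K$, in $C^2[0,1]$. Finally, if
$\varphi(1,\lambda)=\varphi'(1,\lambda)=0$, then $\varphi$ vanishes on
$(0,1]$ by uniqueness for the initial value problem. This contradicts
$\varphi(0,\lambda)=1$. \qed

\end{document}
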